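\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\si{\sigma}
\newcommand\PP{\mathcal P}

\title{Vassiliev invariants of linear order separate braids on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-trivial braid of length $L$ on a closed orientable surface of positive genus is detected by an integer valued Vassiliev invariant of type at most $5L/2$, whatever the genus and the number of strings. We obtain a linear bound on every other surface as well, orientable or not, and a bound for linear combinations of braids. These uniform bounds are optimal up to a constant factor.
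\end{abstract}

\section{Definitions and statements}

\subsection{Introduction}

Vassiliev invariants separate Artin braids (\cite{BN}, \cite{Ko}, \cite{Pa}). Gonz\'alez-Meneses and Paris \cite{GMP} proved the same for braids on a closed orientable surface of positive genus. They showed, more generally, that the Vassiliev filtration of the group ring has zero intersection, and they constructed a universal invariant. Later work deals with surfaces with boundary (\cite{Be}, \cite{BF}), with the sphere (\cite{Ei}, \cite{KV}), and with residual properties in the non-orientable case \cite{BG}. These results do not say how large the type of an invariant has to be in order to distinguish two given braids. The proofs of separation rest on combing, which can increase the length of a word exponentially.

Here we show that a type linear in the length is enough, with an absolute constant. Linear bounds of this kind are known for free groups (\cite{Fox}, \cite{MP1}), and for surface groups and right-angled Artin groups \cite{MP2}. For Artin braids on a fixed number of strings, one can be deduced from the faithfulness of the Lawrence--Krammer representation (\cite{Big}, \cite{Kr}), by expanding it near a representation of the symmetric group, as Marin did to prove residual nilpotence \cite{Ma}. We know of no earlier polynomial bound for the braid groups of a general surface.

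Our main tool is the positivity argument of Krammer \cite{Kr}. We make it quantitative in a way that does not depend on the number of strings. This allows us to apply it to arbitrarily large finite parts of the lift of a braid to the universal cover.

\subsection{Braids on surfaces and their lengths}\label{seclength}

Let $M$ be a connected surface, not necessarily orientable or compact. Removing the boundary does not change the braid groups, so we assume that there is none. We call $M$ \emph{spherical} if it is the sphere or the projective plane. In every other case the universal cover of $M$ is a plane.

Fix $\PP=\{P_1,\dots,P_n\}\subset M$. The braid group $B_n(M)$ consists of the homotopy classes of motions of $n$ distinct points which begin and end at $\PP$. Let $K_n$ be the normal subgroup of the pure braids in which every point describes a null-homotopic loop. Two braids $b,c$ are \emph{twins} if $bc^{-1}$ is an element of order two of $K_n$. We will see that there is at most one such element, and none unless $M$ is spherical. On the sphere it is the full twist. For the plane and $N$ strings, the braid group and the pure braid group are written $B_N$ and $PB_N$.

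We measure the size of a braid in three ways.

\medskip\noindent{\bf Words.} Let $M$ be closed and orientable, of genus $g\geq1$. Present it as a $4g$-gon with opposite sides identified, and place $P_1,\dots,P_n$ in this order on a diagonal joining opposite vertices. Let $\si_j$ be the half twist along the segment $P_jP_{j+1}$. Let $a_{i,r}$ be the braid in which $P_i$ crosses one half of the polygon, goes through the $r$-th pair of sides, and returns across the other half. Up to inversion, these are the generators of \cite{GMP}. The corresponding word length is denoted by $|b|$.

\medskip\noindent{\bf Moves.} Let $M$ be arbitrary. A \emph{graph} will be a finite graph $\Gamma$, tamely embedded in the surface, whose vertices include the base points. Loops, multiple edges and isolated vertices are allowed. In a \emph{move} on $\Gamma$, the points start at distinct vertices and end at distinct vertices. Each of them either stays at rest or runs along one edge, all at the same time, and no edge is used by two points. Let $|b|_\Gamma$ be the least number of moves needed to perform $b$ (possibly $\infty$). Finitely many braids can always be performed on a common graph. So, given any finite generating set, there is a graph for which $|b|_\Gamma$ is at most a constant times the word length.

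\medskip\noindent{\bf Crossings.} A \emph{diagram} of $b$ is a motion representing $b$ whose trajectories in $M$ are generic. That is, each point is at rest or follows a piecewise regular path, these paths meet $\PP$ only at their ends, and their other intersections and self-intersections are finitely many transverse double points. These double points are the \emph{crossings} of the diagram.

\subsection{The Vassiliev filtration}

A singular braid with $d$ double points has $2^d$ resolutions. Their alternating sum is an element of $\ZZ[B_n(M)]$, well defined up to sign even if $M$ is not orientable. Let $V_d$ be the span of these sums. A map from $B_n(M)$ to an abelian group is a \emph{Vassiliev invariant of type $d$} if its linear extension vanishes on $V_{d+1}$. For real $d\geq 0$, type $d$ means type $\lfloor d\rfloor$.

Write $I(G)$ for the augmentation ideal of a group $G$. Then
\begin{equation}\label{filt}
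V_d=I(K_n)^d\,\ZZ[B_n(M)].
\end{equation}
This is proved in \cite[Section 2]{GMP} for the surfaces considered there, and it holds in general. Indeed, cutting a singular braid between its double points gives $V_d=V_1^d$. Two braids lie in the same coset of $K_n$ if and only if they are homotopic as paths in $M^n$. By general position, this means that they are related by crossing changes in $M\times[0,1]$. Hence $V_1=I(K_n)\ZZ[B_n(M)]$, and (\ref{filt}) follows because $K_n$ is normal.

We will use three consequences of (\ref{filt}).
\begin{itemize}
\item[(V1)] If $v$ has type $d$, then so do $b\mapsto v(b^{-1})$ and $b\mapsto v(\alpha b\alpha')$, for any braids $\alpha,\alpha'$.
\item[(V2)] The product of integer valued invariants of types $d$ and $d'$ has type $d+d'$. (The diagonal map sends $x-1$ to $(x-1)\otimes x+1\otimes(x-1)$.)
\item[(V3)] Let $\psi:K_n\to PB_N$ be a homomorphism, $f$ an invariant of type $d$ of $B_N$, and $b_0\in B_n(M)$. The function equal to $f(\psi(bb_0^{-1}))$ for $b\in K_nb_0$, and to $0$ elsewhere, has type $d$.
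\end{itemize}

\subsection{Statements}

Our first result is an effective form of Theorems 1.1 and 1.2(1) of \cite{GMP}.

\begin{theorem}\label{closed}
Let $M$ be closed and orientable, of genus $g\geq1$.
\begin{enumerate}
\item Two distinct braids $b,c\in B_n(M)$ are separated by an integer valued Vassiliev invariant of type $\frac52|bc^{-1}|$.
\item Let $X$ be a set of $m\geq1$ braids of length at most $L$. There is an integer valued Vassiliev invariant of type $5L\log_2m$ which is non-zero at exactly one element of $X$.
\end{enumerate}
\end{theorem}

By the first part, the universal invariant of \cite{GMP}, truncated above degree $5L$, is injective on the braids of length at most $L$. Also, a non-trivial element of the $k$-th term of the lower central series of $K_n$ has length at least $2k/5$. By the second part, a non-zero linear combination of $m$ braids of length at most $L$ does not belong to $V_d$ for any $d>5L\log_2m$.

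The next result makes no assumption on the surface. Put $\kappa=60$ if $M$ is spherical, and $\kappa=15$ otherwise.

\begin{theorem}\label{general}
Let $M$ be any surface, and let $\Gamma$ be a graph in $M$.
\begin{enumerate}
\item Two distinct braids $b,c\in B_n(M)$ which are not twins are separated by an integer valued Vassiliev invariant of type $\frac\kappa2|bc^{-1}|_\Gamma$, whenever this number is finite.
\item Let $X$ be a set of $m\geq 1$ braids, containing no twins, with $|b|_\Gamma\leq T$ for all $b\in X$. There is an integer valued Vassiliev invariant of type $\kappa T\log_2m$ which is non-zero at exactly one element of $X$.
\item Twins are separated by an invariant of type $1$ with values in $\ZZ/2$, and by no integer valued Vassiliev invariant.
\end{enumerate}
\end{theorem}

For the sphere, the phenomenon in the third part is known (\cite{Ei}, \cite{KV}).

\begin{corollary}\label{cross}
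On any surface, a non-trivial braid having a diagram with $c$ crossings is distinguished from the trivial braid by a Vassiliev invariant of type $\kappa(c+\frac12)$. The invariant can be taken integer valued unless the braid is the twin of the trivial one.
\end{corollary}

\begin{proof}
There are at most $2c$ instants at which some point is at a crossing. Let $\Gamma$ be the union of the trajectories, with vertices $\PP$ and the positions of all the points at these instants. The instants cut the motion into at most $2c+1$ moves on $\Gamma$, and Theorem~\ref{general} applies.
\end{proof}

Our last result shows that only the constants can be improved in Theorem~\ref{closed}(1), Theorem~\ref{general} and Corollary~\ref{cross}, and this on every surface.

\begin{theorem}\label{sharp}
Let $M$ be any surface, $k\geq2$, $s\geq1$ and $n>s(k+1)$. There are a graph $\Gamma$ in $M$ and commuting braids $b_1,\dots,b_s\in B_n(M)$, supported in a disc, with the following properties.
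\begin{enumerate}
\item Each $b_i$ is a word of length $8k-8$ in the $\si_j^{\pm1}$, and has a diagram with at most $Ak$ crossings, where $A$ is an absolute constant.
\item The $2^s$ products $\prod_{i\in S}b_i$, $S\subset\{1,\dots,s\}$, are distinct, no two are twins, and each is performed by at most $8k-8$ moves on $\Gamma$.
\item $b_i-1\in V_k$ for all $i$. Hence $(b_1-1)\cdots(b_s-1)\in V_{ks}$.
\end{enumerate}
\end{theorem}

The number of strings grows in these examples, and we do not determine the exact order of growth for a fixed $n$. For pairs of braids, already in $B_3$, that question contains the problem of the shortest words in the lower central series of a free group (\cite{ET}, \cite{El}). For linear combinations, the element $(\si_1-\si_1^{-1})^L\in V_L$ shows that Theorem~\ref{closed}(2) is optimal for each fixed $n\geq2$ up to a factor of order $\log m$. We do not know whether this factor, which is necessary for moves, is necessary for word length.

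\section{Invariants of small type isolate Artin braids}

This section contains the algebraic part of the proof. The first subsection states it as Proposition~\ref{artin}. The second estimates the order of vanishing at $q=1$ of the entries of Krammer's matrices. The third converts this estimate into Vassiliev invariants.

\subsection{The width of a set of braids}

Let $N\geq2$, and let $\Delta\in B_N$ be the half twist. For integers $r\leq s$, let $[r,s]$ be the set of braids $x$ such that $\Delta^{-r}x$ and $x^{-1}\Delta^s$ are positive. We draw braids from left to right, with the positions numbered upwards. A positive braid is \emph{simple} if any two of its strings cross at most once. The following facts are classical (\cite{Ga}, \cite{EM}).
\begin{itemize}
\item[(G1)] Conjugation by $\Delta$ preserves positivity. The set $[r,s]$ consists of the products of $\Delta^r$ and $s-r$ simple braids. One has $[r,s][r',s']=[r+r',s+s']$ and $[r,s]^{-1}=[-s,-r]$. If $x,y$ are positive and $xy\in[0,\ell]$, then $x,y\in[0,\ell]$.
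\item[(G2)] A simple braid $x$ has $\si_i$ as a left (right) divisor if and only if the strings with left (right) ends $i$ and $i+1$ cross. If $\si_i$ is not a left divisor of $x$, then $\si_ix$ is simple. A positive braid which has every $\si_i$ as a right divisor is divisible by $\Delta$.
\item[(G3)] Every $x\in[0,\ell]$ is a product $x_1\cdots x_\ell$ of simple braids, possibly trivial, such that every $\si_i$ which is a left divisor of $x_{j+1}$ is a right divisor of $x_j$.
\end{itemize}

The \emph{width} of a finite set $X\subset B_N$ is the least $\ell\geq 0$ such that $\alpha X\alpha'\subset[0,\ell]$ for some $\alpha,\alpha'\in B_N$. A subset of $[-r,r]$ has width at most $2r$. Moreover,
\begin{equation}\label{pair}
\text{if } x\in[-r,r], \text{ then } \{1,x\} \text{ has width at most } r,
\end{equation}
because $x=y^{-1}y'$ with $y,y'\in[0,r]$.

\begin{proposition}\label{artin}
Let $X\subset B_N$ have $m\geq1$ elements and width at most $\ell$. There is an integer valued Vassiliev invariant of type $\frac52\ell\log_2m$ which is non-zero at exactly one element of $X$.
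\end{proposition}

\subsection{Krammer's matrices near $q=1$}

Let $\Lambda=\ZZ[q^{\pm1},t^{\pm1}]$. By \cite[Section 3]{Kr}, the formulas below define a representation $\rho$ of $B_N$ on the free $\Lambda$-module with basis $e_{ij}$, $1\leq i<j\leq N$.
$$
\begin{array}{ll}
\si_ke_{k,k+1}=tq^2e_{k,k+1},&\\
\si_ke_{ik}=(1-q)e_{ik}+qe_{i,k+1}&(i<k),\\
\si_ke_{i,k+1}=e_{ik}+tq^{k-i+1}(q-1)e_{k,k+1}\quad&(i<k),\\
\si_ke_{kj}=tq(q-1)e_{k,k+1}+qe_{k+1,j}&(k+1<j),\\
\si_ke_{k+1,j}=e_{kj}+(1-q)e_{k+1,j}&(k+1<j),\\
\si_ke_{ij}=e_{ij}&(j<k\text{ or }k+1<i),\\
\si_ke_{ij}=e_{ij}+tq^{k-i}(q-1)^2e_{k,k+1}&(i<k<k+1<j).
\end{array}
$$
It is also proved there that $\Delta\,e_{N+1-j,N+1-i}=tq^{i+j-1}e_{ij}$.

The matrix $\rho(\si_k)$ is obtained from an invertible matrix over $\ZZ[q^{\pm1}]$ by multiplying one row by $t$. So positive braids involve no negative power of $t$, and their inverses no positive power. Together with the formula for $\Delta$, this gives:
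\begin{equation}\label{deg}
\text{if } x\in[r,s], \text{ then only the powers } t^r,\dots,t^s \text{ occur in }\rho(x).
\end{equation}

For a positive braid $x$, let $\rho_0(x)$ be the value of $\rho(x)$ at $t=0$. The \emph{order} of a polynomial in $q$ is its order of vanishing at $q=1$, the zero polynomial having order $\infty$. Krammer proved that $\rho_0(x)\neq0$ if $\Delta$ does not divide $x$ \cite[Theorem C]{Kr}. We need the following refinement.

\begin{lemma}\label{order}
Let $\ell\geq2$ and $x\in[0,\ell]\setminus[1,\ell]$. Some entry of $\rho_0(x)$ has order at most $2\ell-4$.
\end{lemma}

\begin{proof}
At $t=0$ the formulas can be read as follows. Two tokens, a lower one and an upper one, travel from right to left along the strings of a positive braid word. They are not allowed to enter the same crossing together. A token which enters a crossing may follow its string, with weight $1$ or $q$. The lower token, if it is on the descending string, may instead switch to the other string, with weight $1-q$. So may the upper token, if it is on the ascending string. The entry $(ij,i'j')$ of $\rho_0$ is the sum, over all journeys from the right ends $i'<j'$ to the left ends $i<j$, of the products of the weights.

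Every term has the form $q^a(1-q)^b$, so there is no cancellation in lowest order. Hence the order of an entry is the least number of switches in a journey. It suffices to find one journey through $x$ with at most $2\ell-4$ switches. We make two observations on a simple braid $y$.

(a) \emph{The tokens can follow any two strings of $y$ which do not cross, without switching.} This is clear.

(b) \emph{If $\si_i$ is not a left divisor of $y$, then there is a $\si_j$ which is not a right divisor of $y$, and a journey from $(j,j+1)$ to $(i,i+1)$ with at most two switches.}

To see this, name the strings by their right ends, and let $w(p)$ be the left end of the string $p$. Define $a,b$ by $w(a)=i$ and $w(b)=i+1$. These two strings do not cross, so $a<b$. Choose $j$ with $a\leq j<b$ and $w(j)\leq i<w(j+1)$. Then
$$
a\leq j<j+1\leq b,\qquad w(j)\leq w(a)<w(b)\leq w(j+1).
$$
Thus no string in $\{a,j\}$ crosses a string in $\{j+1,b\}$. In particular, $\si_j$ is not a right divisor of $y$. Start the tokens on the strings $j$ and $j+1$. If $j\neq a$, the string $j$ descends across the string $a$, and the lower token switches there. If $j+1\neq b$, the string $j+1$ ascends across the string $b$, and the upper token switches there. The tokens never enter the same crossing, and they arrive at $(i,i+1)$. This proves (b).

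Now write $x=x_1\cdots x_\ell$ as in (G3). Since $x_1\neq\Delta$, some $\si_{i_1}$ is not a right divisor of $x_1$. Then it is not a left divisor of $x_2$. Applying (b) and (G3) to $x_2,\dots,x_{\ell-1}$ in turn, we obtain $i_2,\dots,i_{\ell-1}$ such that $\si_{i_p}$ is neither a right divisor of $x_p$ nor a left divisor of $x_{p+1}$. We also obtain, for $2\le p\le \ell-1$, a journey through $x_p$ from $(i_p,i_p+1)$ to $(i_{p-1},i_{p-1}+1)$ with at most two switches. By (a), the concatenation of these journeys extends through $x_1$ and $x_\ell$ with no further switch.
\end{proof}

\subsection{Proof of Proposition~\ref{artin}}

Setting $t=0$ does not give an invariant of finite type. The next lemma replaces it, on the set $[0,\ell]$, by interpolation at $t=\pm1$.

\begin{lemma}\label{key}
Let $\ell\geq2$ and $x\in[0,\ell]\setminus[1,\ell]$. There is an integer valued Vassiliev invariant $f$ of type $\lfloor\ell/2\rfloor+2\ell-4$ which vanishes on $[1,\ell]$ and satisfies $f(x)\neq0$.
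\end{lemma}

\begin{proof}
Let $\mathfrak a\subset\Lambda$ be the ideal generated by $1-q$ and $t^2-1$. Modulo $\mathfrak a$, the matrix $\rho(\si_k)$ multiplies $e_{k,k+1}$ by $t$, and permutes the other basis vectors by exchanging the indices $k$ and $k+1$. So $\rho(\si_k^2)\equiv1$, and therefore $\rho(PB_N)\equiv1$. By (\ref{filt}), the entries of the elements of $\rho(V_d)$ lie in $\mathfrak a^d$.

By Lemma~\ref{order}, some entry of $\rho_0(x)$ has order $r\leq2\ell-4$. Fix its position, and put $e=\lfloor\ell/2\rfloor$. Define an additive map $\phi:\Lambda\to\ZZ$ as follows. Expand an element of $\Lambda$ as a power series in $1-q$, and take the coefficient of $(1-q)^r$, which lies in $\ZZ[t^{\pm1}]$. Modulo $(t^2-1)^{e+1}$, this coefficient has a unique representative in $\ZZ[t]$ of degree at most $2e+1$. The value of $\phi$ is the constant term of this representative.

The map $\phi$ vanishes on the multiples of $(1-q)^{r+1}$ and on those of $(t^2-1)^{e+1}$, hence on $\mathfrak a^{r+e+1}$. Let $f(y)$ be the image under $\phi$ of the chosen entry of $\rho(y)$. Then $f$ has type $r+e$.

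If $y\in[0,\ell]$, then by (\ref{deg}) this entry is a polynomial in $t$ of degree at most $\ell\leq2e+1$. So the reduction does nothing, and $f(y)$ is the coefficient of $(1-q)^r$ in the chosen entry of $\rho_0(y)$. This is non-zero for $y=x$. It is zero for $y\in[1,\ell]$, where $\rho_0(y)=0$.
\end{proof}

\begin{lemma}\label{half}
Let $X\subset B_N$ have $m\geq2$ elements and width at most $\ell$. There is an integer valued Vassiliev invariant of type $\frac52\ell$ which is non-zero at some element of $X$, and at no more than $m/2$ of them.
\end{lemma}

\begin{proof}
By (V1), we may assume that $X\subset[0,\ell]$. Cancelling common left divisors, we may also assume that no $\si_i$ is a left divisor of all the elements of $X$. Now decrease $\ell$ as far as the inclusion $X\subset[0,\ell]$ allows. Then $\ell\geq1$, and there is an $x_0\in X\setminus[0,\ell-1]$. The positive braid $\Delta^\ell x_0^{-1}$ is not divisible by $\Delta$. By (G2), there is an $i$ such that $\Delta^\ell x_0^{-1}\si_i^{-1}$ is not positive. Choose $x_1\in X$ of which $\si_i$ is not a left divisor, and put
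$$
F_0(x)=\Delta^{\ell+1}x^{-1}\si_i^{-1},\qquad F_1(x)=\Delta\si_i^{-1}x.
$$
Both maps send $X$ into $[0,\ell+1]$, and neither $F_0(x_0)$ nor $F_1(x_1)$ lies in $[1,\ell+1]$.

Let $x\in X$. If $\si_i$ is a left divisor of $x$, then $F_1(x)\in[1,\ell+1]$. If it is not, then $\si_ix\in[0,\ell]$, by (G2) applied to the first of $\ell$ simple factors of $x$. In this case $F_0(x)\in[1,\ell+1]$.

Apply Lemma~\ref{key}, with $\ell+1$ in place of $\ell$, to $F_0(x_0)$ and to $F_1(x_1)$. Compose the resulting invariants with $F_0$ and $F_1$ respectively. By (V1), we get invariants $f_0,f_1$ of type
$$
\lfloor(\ell+1)/2\rfloor+2\ell-2\leq\tfrac52\ell,
$$
such that $f_0(x_0)\neq0$, $f_1(x_1)\neq0$, and $f_0f_1=0$ on $X$. One of the two has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{artin}]
We use induction on $m$. For $m=1$, take the constant $1$. For $m\geq2$, let $f$ be given by Lemma~\ref{half}, and let $X'$ be the subset of $X$ where $f\neq0$. It is non-empty, has at most $m/2$ elements, and has width at most $\ell$. So some invariant $f'$ of type $\frac52\ell(\log_2m-1)$ is non-zero at exactly one element of $X'$. By (V2), the product $ff'$ is as required.
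\end{proof}

\section{From braids on $M$ to Artin braids}

We now reduce Theorems~\ref{closed} and~\ref{general} to Proposition~\ref{artin}, by means of the following statement. The number $N$ in it is not controlled, and does not need to be.

\begin{proposition}\label{transfer}
Let $X$ be a finite subset of a coset $K_nb_0$, containing $b_0$ and no twins. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $M$ is closed and orientable of genus $g\geq 1$, $|b|\leq L$ for all $b\in X$, and $r=L$.
\item[(ii)] $M$ is not spherical, $|b|_\Gamma\leq T$ for all $b\in X$, and $r=3T$.
\item[(iii)] $M$ is spherical, $|b|_\Gamma\leq T$ for all $b\in X$, and $r=12T$.
\end{itemize}
Then there are a homomorphism $\psi:K_n\to PB_N$, injective on $Xb_0^{-1}$, and braids $\alpha,\alpha'\in B_N$, such that $\alpha\,\psi(Xb_0^{-1})\,\alpha'\subset[-r,r]$. If $b_0=1$, one can take $\alpha=\alpha'=1$.
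\end{proposition}

In the first subsection we lift braids to the universal cover. In the second and the third we estimate the Artin braid produced by a single generator or move, in the plane and in the sphere. The fourth completes the proofs.

\subsection{Finite parts of the lifted braid}

Let $\pi:\widetilde M\to M$ be the universal covering, and let $E$ be a finite subset of $\pi^{-1}(\PP)$. A motion starting at $\PP$ lifts to a motion of the points of $E$. The end point of each lifted string depends only on the class of the braid modulo $K_n$. In particular, we have a homomorphism $\lambda_E$ from $K_n$ to the pure braid group of $\widetilde M$ based at $E$.

\begin{lemma}\label{lift}
If $b\in K_n$ is not trivial, then $\lambda_E(b)\neq1$ for some $E$, and hence for every larger $E$.
\end{lemma}

\begin{proof}
For the sphere there is nothing to prove. For the projective plane, lifting to the double cover embeds $B_n(M)$ in $B_{2n}(S^2)$ by \cite{GG}, so we may take $E=\pi^{-1}(\PP)$.

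In the other cases, identify $\widetilde M$ with $\CC$ and use induction on $n$, the group $K_1$ being trivial. If deleting the last string of $b$ leaves a non-trivial braid, the induction hypothesis applies. Otherwise, by the Fadell--Neuwirth exact sequence (see \cite{Bir}), $b$ is represented by a motion in which only $P_n$ moves. It describes a loop which is essential in $M'=M\setminus\{P_1,\dots,P_{n-1}\}$ and null-homotopic in $M$. A lift $\gamma$ of this loop is closed, and is essential in $\pi^{-1}(M')$.

Let $U$ be an open round disc containing $\gamma$, and let $E'$ be the finite set of the lifts of $P_1,\dots,P_{n-1}$ lying in $U$. Then $\gamma$ is essential in $U\setminus E'$, hence in $\CC\setminus E'$. The fundamental group of $\CC\setminus E'$ injects into $PB_{|E'|+1}$. So we may take for $E$ the union of $E'$ and the base point of $\gamma$.
\end{proof}

Artin braid groups have no torsion. It follows that $K_n$ has none if $M$ is not spherical.

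\subsection{Motions in the plane}

Consider a motion $z_1(\tau),\dots,z_N(\tau)$, $0\le\tau\le1$, of distinct points of $\CC$, whose real parts are distinct for $\tau=0$ and for $\tau=1$. Projection to the real axis assigns to it an element of $B_N$. This is compatible with concatenation, and invariant under homotopy through such motions.

The braids in the next lemma are Mikado braids in the sense of \cite{DG}. The ordering argument in its proof is that of Guibas and Yao \cite{GY}.

\begin{lemma}\label{mono}
Suppose that each point is at rest or has strictly monotone real part, and that the sets $A_i=\{z_i(\tau);\ 0<\tau<1\}$ are pairwise disjoint. Then the braid of the motion lies in $[-1,1]$.
\end{lemma}

\begin{proof}
Each $A_i$ is the graph of a continuous function on an interval $I_i$, which may be a point. If $I_i$ meets $I_j$ and $i\neq j$, then one of $A_i,A_j$ is below the other over the whole of $I_i\cap I_j$. Write $i\to j$ if $A_i$ is the lower one.

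This relation has no cycle. Indeed, take a shortest cycle, and number it $1\to2\to\cdots\to k\to1$, so that $k\geq3$. With indices modulo $k$, choose $p_j\in I_j\cap I_{j+1}$, and let $J_j\subset I_j$ be the closed segment with ends $p_{j-1},p_j$. Choose $j$ such that the right end $p$ of $J_j$ is smallest. Both $J_{j-1}$ and $J_{j+1}$ meet $J_j$, so they contain $p$. Comparing the three graphs over $p$ gives $j-1\to j+1$, and thus a shorter cycle.

We can therefore choose distinct real numbers $h_i$ with $h_i<h_j$ whenever $i\to j$. Deform the imaginary part of $z_i(\tau)$ linearly to the constant $h_i$. No collision occurs, since two points with the same real part have their imaginary parts in the same order as the $h_i$.

The real parts can now be deformed freely, with their ends fixed. Let the $i$-th one go linearly from its initial value to $h_i$, and then linearly to its final value. In each of these two stages any two strings cross at most once. At every crossing of the first stage the point with the larger $h_i$ passes to the right of the other, and at every crossing of the second stage it passes to the left. So one stage is a simple braid, and the other is the inverse of a simple braid. Their product lies in $[-1,1]$.
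\end{proof}

Let $C=\RR\cup\{\infty\}$ be the real circle of the Riemann sphere $\widehat\CC$. A \emph{step} is a motion which begins and ends on $C$, whose closed trajectories are pairwise disjoint, and in which each point is at rest or runs along a simple arc with distinct ends whose interior avoids $C$. The next lemma is a form of the classical two-page embedding of a subdivided planar graph (see \cite{BK}).

\begin{lemma}\label{book}
Let $\Gamma$ be a graph in the sphere. There is an identification of the sphere with $\widehat\CC$, sending a prescribed vertex to $\infty$, under which all the vertices lie on $C$ and every move on $\Gamma$ is homotopic to a succession of three steps.
\end{lemma}

\begin{proof}
Add edges to make $\Gamma$ connected, and choose a spanning tree. The boundary of a thin regular neighborhood of the tree is a simple closed curve. It avoids the tree and meets each other edge twice. Push it inwards along disjoint short arcs, until it touches each vertex once and the interior of each edge of the tree twice. By the Schoenflies theorem, a homeomorphism takes this curve to $C$ and the prescribed vertex to $\infty$.

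Now $C$ cuts every edge into three arcs. In a move, let all the moving points run through their first arcs, then their second arcs, then their third arcs. The points use distinct edges, start at distinct vertices and end at distinct vertices. So each of the three motions is a step.
\end{proof}

\begin{lemma}\label{step}
The braid of a step which avoids $\infty$ lies in $[-1,1]$.
\end{lemma}

\begin{proof}
As the trajectories are disjoint, the points can be moved one at a time. While one of them moves, the others lie on $\RR$. So its arc can be replaced by the semicircle with the same ends in the same half-plane. Disjoint arcs in a half-plane have unlinked pairs of ends, hence the semicircles are again disjoint. We can thus run through them simultaneously and apply Lemma~\ref{mono}.
\end{proof}

\subsection{Motions in the sphere}\label{secsphere}

Let $N\geq2$, and consider a motion $z_0(\tau),\dots,z_N(\tau)$ in $\widehat\CC$ which begins and ends on $C$. Choose a path $g_\tau$ in $PSL_2(\CC)$ with $g_\tau(z_0(\tau))=\infty$ and $g_0,g_1\in PSL_2(\RR)$. This is possible because $g\mapsto g^{-1}(\infty)$ is a fibration with connected fibers. The points $g_\tau(z_i(\tau))$, $1\leq i\leq N$, define an element of $B_N$, which we call a \emph{reduced braid} of the motion.

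Two choices of $g_\tau$ differ by a path of affine maps whose ends are real and increasing. So the reduced braids of a motion form one coset of the central subgroup $\langle\Delta^2\rangle$. This coset is multiplicative under concatenation. It is invariant under homotopy, even if the initial and final configurations slide along $C$.

\begin{lemma}\label{sphstep}
Every step has a reduced braid in $[-1,3]$.
\end{lemma}

\begin{proof}
Move $z_1,\dots,z_N$ first, and $z_0$ afterwards. For the first motion take $g_\tau$ constant. By Lemma~\ref{step}, the reduced braid obtained lies in $[-1,1]$.

In the second motion, if it is not constant, $z_0$ travels through an open half-plane $H$ while the other points rest on $C$. Up to homotopy and sliding, this is a succession of $k<N$ hops, in each of which $z_0$ passes through $H$ over the next point in the positive direction of $C$. A hop is a half twist of two neighboring points. It can equally be performed with $z_0$ at rest, the other point passing it through the opposite half-plane. When $z_0$ is placed at $\infty$, the leftmost point thus goes through that half-plane and becomes the rightmost one.

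Hence every hop has the reduced braid $\delta=\si_1^\varepsilon\cdots\si_{N-1}^\varepsilon$, where $\varepsilon=\pm1$ depends only on $H$. Since $\delta^N=\Delta^{2\varepsilon}$, the braid $\delta^k$ lies in $[0,2]$ or in $[-2,0]$. Multiplying by $\Delta^2$ if necessary, we obtain a reduced braid of the second motion in $[0,2]$.
\end{proof}

For a reduced braid $\beta$, let $\nu(\beta)$ be the algebraic number of crossings between the strings of $z_1$ and $z_2$. Any two strings cross once in $\Delta$, so
\begin{equation}\label{nu}
\beta\in[r,s]\quad\text{implies}\quad r\leq\nu(\beta)\leq s.
\end{equation}
If the motion is a pure braid, then $\nu(\beta)$ is even, and $\Delta^{-\nu(\beta)}\beta$ does not depend on the choice of $\beta$. This defines a homomorphism $\mu$ from the pure braid group $PB_{N+1}(S^2)$ to $PB_N$. It corresponds to choosing $g_\tau$ so that the images of $z_1$ and $z_2$ stay at rest.

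Let $Y$ be the space of ordered configurations of $N-2$ points in $\CC\setminus\{0,1\}$. The space of ordered configurations of $N+1$ points in $\widehat\CC$ is $PSL_2(\CC)\times Y$, and that of $N$ points in $\CC$ is the product of the affine group and $Y$. Therefore
\begin{equation}\label{split}
PB_{N+1}(S^2)=\ZZ/2\times\pi_1(Y),
\end{equation}
and $\mu$ is the projection to $\pi_1(Y)$ followed by an injection. Its kernel is the factor $\ZZ/2$.

Now let $M$ be spherical and $E=\pi^{-1}(\PP)$. If $|E|\leq2$, then $K_n$ is trivial. Otherwise, by Lemma~\ref{lift}, $\lambda_E$ embeds $K_n$ in the group (\ref{split}). So $K_n$ has at most one element of order two, and no other non-trivial element lies in the kernel of $\mu\circ\lambda_E$.

\subsection{Proof of Theorems~\ref{closed} and~\ref{general}}

\begin{proof}[Proof of Proposition~\ref{transfer}]
We may assume that $X$ has at least two elements. By Lemma~\ref{lift}, we can choose $E$ so that $\lambda_E$ is injective on $Xb_0^{-1}$. In case (iii) we take $E=\pi^{-1}(\PP)$. Represent each $b\in X$ by a shortest word in case (i), and by a shortest sequence of moves in the other cases. Lift these motions, starting at $E$. All the lifts end at the same ordered configuration.

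(i) Realize the polygon as a regular one with angles $\pi/2g$, Euclidean if $g=1$ and hyperbolic otherwise. Slide the $P_i$ along their diagonal until they are close to the center. The segment joining the midpoints of the $r$-th pair of sides gives a closed geodesic through the center, transverse to the diagonal. The nearby geodesic loop based at $P_i$ consists of two segments, one in each half of the polygon. So it is simple, it avoids the other points of $\PP$, and it represents $a_{i,r}^{\pm1}$.

Identify $\widetilde M$ with the Euclidean plane, or with the Klein model of the hyperbolic plane, so that geodesics are straight segments in $\CC$. After a rotation, the countably many points of $\pi^{-1}(\PP)$ have distinct real parts. Any finite part of the lift of $a_{i,r}^{\pm1}$ then satisfies the hypotheses of Lemma~\ref{mono}.

Represent $\si_j^{\pm1}$ by two arcs, one on each side of the segment $P_jP_{j+1}$. The lifts of this segment are straight and not vertical, and only finitely many of them are involved. If the two arcs are sufficiently $C^1$-close to the segment, Lemma~\ref{mono} applies to this letter too.

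Hence the lift of $b$ defines a braid $\beta_b\in[-L,L]$, and $\lambda_E(bb_0^{-1})=\beta_b\beta_{b_0}^{-1}$. We take $\psi=\lambda_E$, $\alpha=1$ and $\alpha'=\beta_{b_0}$.

(ii) The lifted motions are sequences of at most $T$ moves on a finite subgraph of $\pi^{-1}(\Gamma)$. Compactify $\widetilde M$ by one point, add this point to the subgraph as an isolated vertex, and send it to $\infty$ by Lemma~\ref{book}. By Lemma~\ref{step}, the lift of $b$ defines a braid $\beta_b\in[-3T,3T]$. We conclude as in (i).

(iii) Apply Lemma~\ref{book} to $\pi^{-1}(\Gamma)$, and number the points of $E$ as $z_0,\dots,z_N$. Put $\psi=\mu\circ\lambda_E$. It is injective on $Xb_0^{-1}$, because $X$ contains no twins. By Lemma~\ref{sphstep}, the lift of $b$ has a reduced braid $\beta_b\in[-3T,9T]$, and
$$
\psi(bb_0^{-1})=\Delta^{\nu(\beta_{b_0})}\left(\Delta^{-\nu(\beta_b)}\beta_b\right)\beta_{b_0}^{-1}.
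$$
By (\ref{nu}), the middle factor lies in $[-12T,12T]$. The two outer factors do not depend on $b$.

In all three cases, if $b_0=1$, then its motion is constant and we take $\beta_{b_0}=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{closed} and~\ref{general}]
We begin with the second parts. Choose $b_0\in X$, and apply Proposition~\ref{transfer} to $X'=X\cap K_nb_0$. The set $\psi(X'b_0^{-1})$ has width at most $2r$. By Proposition~\ref{artin}, an integer valued invariant of type $5r\log_2m$ is non-zero at exactly one of its elements. By (V3), we obtain an invariant of $B_n(M)$ of the same type which is non-zero at exactly one element of $X$. In the three cases, $5r$ equals $5L$, $15T$ and $60T$.

We pass to the first parts. If $bc^{-1}\notin K_n$, the characteristic function of $K_nb$ has type $0$ and separates $b$ from $c$. Otherwise apply Proposition~\ref{transfer} to $\{1,bc^{-1}\}$, with $b_0=1$. Then $1\neq\psi(bc^{-1})\in[-r,r]$. By (\ref{pair}), Proposition~\ref{artin} and (V3), an integer valued invariant of type $\frac52r$ separates $1$ from $bc^{-1}$. By (V1), one of the same type separates $c$ from $b$.

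Finally, suppose that $\zeta=bc^{-1}\in K_n$ has order two. Projection to the first factor of (\ref{split}) gives a homomorphism $K_n\to\ZZ/2$ which is non-zero at $\zeta$. It vanishes on $I(K_n)^2$. Translated to $K_nc$ and extended by zero, it is an invariant of type $1$ which separates $b$ from $c$. On the other hand,
$$
2^d(c-b)=(1-\zeta)^{d+1}c\in V_{d+1}
$$
for every $d$. So all integer valued Vassiliev invariants agree on $b$ and $c$.
\end{proof}

\section{The linear bounds are optimal}

Written out in the usual way, a left-iterated commutator of weight $k$ has exponential length. We first show that, for the squares of the Artin generators, it reduces to linear length. We then place several such commutators side by side in $M$.

\subsection{A short iterated commutator}

Write $(x,y)=xyx^{-1}y^{-1}$. Define $c_k\in PB_{k+1}$ by $c_1=\si_1^2$ and $c_{k+1}=(\si_{k+1}^2,c_k)$.

\begin{lemma}\label{comm}
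Let $k\geq2$. Then $c_k\neq1$ and $c_k-1\in I(PB_{k+1})^k$. Moreover, $c_k$ is a word of length $8k-8$ in which each index $i$ occurs in at most eight letters $\si_i^{\pm1}$.
\end{lemma}

\begin{proof}
Put $y_0=1$, $y_1=\si_1^2$, and $y_{j+1}=\si_{j+1}^2y_j\si_{j+1}^{-2}$ for $j\geq1$. We claim that $c_j=y_jy_{j-1}^{-1}$. This is clear for $j=1$. Since $y_{j-1}$ commutes with $\si_{j+1}$, induction gives
$$
y_{j+1}y_j^{-1}=\si_{j+1}^2\,c_jy_{j-1}\,\si_{j+1}^{-2}\,y_{j-1}^{-1}c_j^{-1}=(\si_{j+1}^2,c_j).
$$
For $j\geq1$ the word $y_j$ has length $4j-2$, and each index occurs in at most four of its letters. This proves the assertion on the word. The assertion on the augmentation ideal follows by induction from
$$
(x,y)-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1}.
$$

To see that $c_k\neq1$, use the Burau representation, in which $\si_i$ acts on the coordinates $i,i+1$ by $\left(\begin{smallmatrix}h&1-h\\1&0\end{smallmatrix}\right)$. It sends $\si_i^2$ to $1+hR_i+O(h^2)$, where $R_i$ has the block $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$ in these coordinates and is zero elsewhere. So it sends $c_j$ to $1+h^jZ_j+O(h^{j+1})$, where $Z_1=R_1$ and $Z_{j+1}=R_{j+1}Z_j-Z_jR_{j+1}$. The matrix $Z_j$ is supported in the first $j+1$ rows and columns. It follows by induction that its entry $(j+1,1)$ equals $1$.
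\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Place $P_1,\dots,P_n$ on a segment in a disc $D\subset M$. Let $\Gamma$ have two edges between $P_j$ and $P_{j+1}$ for each $j$, one on either side of the segment. Among the first $n-1$ points choose $s$ disjoint blocks of $k+1$ consecutive points, and let $b_i$ be the copy of $c_k$ on the $i$-th block. These braids commute. The pure braids of $D$ lie in $K_n$, so the third property follows from Lemma~\ref{comm} and (\ref{filt}).

For the first property, draw each of the $8k-8$ letters $\si_j^{\pm1}$ with two arcs close to $P_jP_{j+1}$, each made of two straight pieces. Then perturb the motion to general position. A piece can only meet pieces coming from letters with index $j-1$, $j$ or $j+1$. There are at most $96$ of these, and it meets each at most once. So the number of crossings is at most an absolute constant times $k$.

Each letter is one move on $\Gamma$, and moves in different blocks can be made simultaneously. Hence every product $\prod_{i\in S}b_i$ needs at most $8k-8$ moves. By Lemma~\ref{comm}, these products are distinct as Artin braids.

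It remains to compare them in $B_n(M)$. Choose a lift of $D$ to $\widetilde M$, and let $E$ be the set of the $n$ lifts of $\PP$ in it. If $M$ is not spherical, then $\lambda_E$ is the identity on the pure braid group of $D$. If $M$ is spherical, take for $z_0$ the lift of $P_n$, which is at rest, and place it at $\infty$. Then $\mu\circ\lambda_E$ sends a pure Artin braid $\beta$ on the first $n-1$ strings to $\Delta^{-\nu(\beta)}\beta$. This equals $\beta$ when $\beta$ is a product of commutators of pure braids. In both cases our $2^s$ products have distinct images under a homomorphism from $K_n$ to a torsion-free group. Therefore they are distinct, and no two of them are twins. \qed

\end{document}
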